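\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}
\newtheorem{lemma}{\scshape Lemma}
\newtheorem*{theoremA}{\scshape Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{\scshape Definition}
\newtheorem{remark}{\scshape Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\ }

\title{\bf A short proof of global existence for near-affine\\
compressible Euler flows in a physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the expanding affine motions of an ideal gas
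surrounded by a physical vacuum are globally stable, for every adiabatic
exponent $\gamma>1$ and in every dimension. The theorem is due to
Had\v{z}i\'{c} \& Jang for $\gamma\le\frac53$ in three dimensions, and to
Shkoller \& Sideris for all $\gamma>1$ in dimensions up to three. Their proofs
are Lagrangian, and combine curl estimates with a hierarchy of normal and
tangential energy estimates. We work in Eulerian coordinates and use only
Cartesian derivatives. Adding a multiple of $|\nabla^{j-1}\dv u|^2$ to the
weighted energy of order $j$ turns the top-order terms into an exact
divergence. The vorticity then needs no separate treatment, and one
differential inequality covers all exponents, dimensions, and affine motions of
maximal growth.
\end{abstract}

\section{Introduction}

An isentropic ideal gas in $\rr^d$, with density $\rho\ge0$, velocity $u$, and
pressure $p=\rho^\gamma$, $\gamma>1$, obeys the compressible Euler equations
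\[
\p_t\rho+\dv(\rho u)=0,\qquad \p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0 .
\]
We study a gas that fills a bounded region $\Omega(t)=\{\rho>0\}$ and expands
into the surrounding vacuum. The question is whether the flow, together with
the front $\Gamma(t)=\p\Omega(t)$, stays regular for all time.

Smooth solutions can break down in finite time, as Sideris \cite{Si85} showed
in the absence of vacuum, but expansion can prevent this. If the sound speed is
smooth across the front, the equations form a symmetric hyperbolic system
\cite{MUK}. In that setting Serre \cite{Se} and Grassin \cite{Gr} obtained
global expanding solutions by a direct Eulerian energy method.

That symmetrization is not available for a {\it physical vacuum}, where the
sound speed is only $\frac12$-H\"older continuous at the front. Here a priori
estimates were found by Coutand, Lindblad, \& Shkoller \cite{CLS}, and local
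solutions were constructed by Coutand \& Shkoller \cite{CS11,CS12} and Jang \&
Masmoudi \cite{JM09,JM15}. Ifrim \& Tataru \cite{IT} later developed an Eulerian
local theory. Sideris \cite{Si17} found a family of global {\it affine
solutions}. Had\v{z}i\'{c} \& Jang \cite{HJ} proved their stability for $d=3$
and $1<\gamma\le\frac53$, and Shkoller \& Sideris \cite{SS} did so for $d\le3$
and all $\gamma>1$. Parmeshwar, Had\v{z}i\'{c}, \& Jang \cite{PHJ} treated small
densities that are not close to an affine profile. In more than one dimension,
these three global results all rest on the Lagrangian scheme of \cite{JM15}:
normal and tangential derivatives are estimated in turn, and the curl enters
the energy with the wrong sign and must be bounded by a separate argument. The
high-order Eulerian energy of \cite{IT} also has a separate vorticity
component, and its coercivity requires degenerate elliptic estimates.

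The aim of this paper is to prove the theorem of \cite{SS} without these
devices. We show that the Cartesian derivatives of the Euler equations can be
symmetrized by an explicit, positive, weighted quadratic form. With this form in
hand, the physical vacuum problem yields to the method of Serre and Grassin.

\subsection{The free-boundary problem}
Throughout the paper,
\[
\kappa=\gamma-1,\qquad \alpha=1/\kappa,\qquad \beta=d\kappa,\qquad
\nu=\min\{1,\beta/2\}.
\]
In terms of the enthalpy $h=\frac\gamma\kappa\rho^\kappa$, which is positive in
$\Omega(t)$, the problem reads
\begin{subequations}\label{euler}
\begin{alignat}{2}
\p_th+u\cdot\nabla h+\kappa h\dv u&=0 &&\text{in }\Omega(t),\\
\p_tu+u\cdot\nabla u+\nabla h&=0 &&\text{in }\Omega(t),\\
h&=0 &&\text{on }\Gamma(t),\\
\mathcal V(\Gamma(t))&=u\cdot\mathbf n &&\text{on }\Gamma(t),\\
(h,u,\Omega)&=(h_0,u_0,\Omega_0)\quad &&\text{at }t=0,
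\end{alignat}
\end{subequations}
where $\mathbf n$ is the outer unit normal and $\mathcal V$ is the normal speed
of the front. We call a solution {\it classical} if $(h,u)$ is $C^1$ up to the
boundary of the space-time region occupied by the gas, and {\it smooth} if the
front and $(h,u)$ are $C^\infty$ up to that boundary.

\subsection{The physical vacuum condition and the local theory}
The physical vacuum condition requires that
\begin{equation}\label{pv}
\nabla h_0\ne0\quad\text{on }\Gamma(0).
\end{equation}
Like \cite{HJ,SS}, we take short-time existence and uniqueness as known. We need
them only in the following qualitative form, with no bound on the solution or
its lifespan.

\begin{theoremA}[Local theory \cite{IT}]
Let $d\ge1$ and $\gamma>1$. Let $\Omega_0$ be bounded, and let $h_0$ be
positive in $\Omega_0$, vanish on $\p\Omega_0$, and satisfy \eqref{pv}.
\begin{itemize}
\item[\rm(a)] If $\p\Omega_0$ is smooth and
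$h_0,u_0\in C^\infty(\overline\Omega_0)$, then \eqref{euler} has a smooth
solution on some interval $[0,T]$, $T>0$.
\item[\rm(b)] If $h_0,u_0$ are Lipschitz, there is at most one solution with
$u(t)\in C^1$ and $h(t)\in C^{3/2}$ on $\overline{\Omega(t)}$, locally
uniformly in $t$.
\end{itemize}
\end{theoremA}

\noindent
In the numbering of the arXiv version of \cite{IT}, part (a) is the $C^\infty$
case of Theorems 2 and 4, and part (b) is contained in Theorem 1. Nothing else
from the literature on \eqref{euler} is used in the proofs.

\subsection{Affine solutions}
Let the $d\times d$ matrix $A(t)$ solve
\begin{equation}\label{ode}
\ddot A=(\det A)^{-\kappa}A^{-T},\qquad \det A(0)>0 .
\end{equation}
The energy $\frac12|\dot A|^2+\alpha(\det A)^{-\kappa}$ is conserved, so $A$ is
global and $|A(t)|\lesssim1+t$. The affine solution of \cite{Si17} is
\begin{equation}\label{affine}
\bar h(t,x)=\tfrac12(\det A)^{-\kappa}\bigl(1-|A^{-1}x|^2\bigr),\qquad
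\bar u(t,x)=\dot AA^{-1}x ,
\end{equation}
on the ellipsoid $\{|A^{-1}x|<1\}$. These polynomials satisfy
(\ref{euler}a,b) on all of $\rr^d$, so they can be compared with a solution
that lives on any other domain. As in \cite{SS}, we consider motions whose
volume grows at the maximal rate:
\begin{equation}\label{growth}
\det A(t)\gtrsim(1+t)^d\qquad\text{for }t\ge0 .
\end{equation}

\begin{lemma}\label{lem:affine}
Condition \eqref{growth} holds if $\gamma\le1+\frac2d$, if $d=1$, or if
$A(t)/t$ tends to an invertible matrix. Whenever it holds, the matrices
\[
P=\frac{A}{1+t},\qquad L=(1+t)\dot AA^{-1}-\operatorname{Id}
\]
satisfy $|P|+|P^{-1}|\lesssim1$ and $|L|\lesssim(1+t)^{-\nu}$.
\end{lemma}

\begin{proof}
Let $B=(1+t)\dot A-A$, so that $\dot B=(1+t)\ddot A$. If $\beta\le2$, we use
$I=\frac12|B|^2+\alpha(1+t)^2(\det A)^{-\kappa}$, the affine form of a
classical dispersion functional \cite{Ch,Se}. By \eqref{ode},
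\[
\dot I=(2-\beta)\,\alpha(1+t)(\det A)^{-\kappa}\le\frac{2-\beta}{1+t}\,I .
\]
Hence $I\lesssim(1+t)^{2-\beta}$, which gives \eqref{growth}. If $d=1$, then
$\dot A$ increases, and it becomes positive because otherwise
$\ddot A\ge A(0)^{-\gamma}$ for all time. The third case is immediate.

Now assume \eqref{growth}. Then $P$ is bounded and $\det P\gtrsim1$, so
$P^{-1}$ is bounded. By \eqref{ode}, $|\dot B|\lesssim(1+t)^{-\beta}$, and
therefore $|B|\lesssim(1+t)^{1-\nu}$. Finally, $L=BA^{-1}$.
\end{proof}

The three cases of the lemma include all the affine motions treated in
\cite{SS}.

\subsection{Main result}
We first state the result without norms. The quantitative version is
Theorem~\ref{thm:stab}.

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge1$ and $\gamma>1$, and let the affine solution \eqref{affine} satisfy
\eqref{growth}. Every sufficiently small perturbation of its initial domain,
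density, and velocity gives rise to a global classical solution of
\eqref{euler}. The perturbation $u-\bar u$ of the velocity tends to zero
uniformly on $\Omega(t)$, at the rate $(1+t)^{-\nu}$. For all time, the vacuum
boundary is a $C^1$-small radial graph over the affine ellipsoid, and the
solution and its boundary retain the regularity of the data.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:weights} proves two standard weighted inequalities, with
constants that are uniform over the domains we meet. Section~\ref{sec:global}
proves the theorem. Its key point is Lemma~\ref{lem:key}: the top-order terms
cancel exactly in the time derivative of
\[
\int_{\Omega(t)} h^{j+\alpha}\Bigl(|\nabla^ju|^2
+\kappa j\,|\nabla^{j-1}\dv u|^2\Bigr)
+(j+\alpha)\,h^{j+\alpha-1}|\nabla^jh|^2\,dx .
\]
We have not found this cancellation in the literature for $d\ge2$ and $j\ge1$.

Several other ingredients are borrowed. Raising the power of the weight with the
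number of derivatives is the idea of Jang \& Masmoudi \cite{JM09,JM15}. The
Eulerian weighted spaces, the regularity threshold, and the case $j=0$ of
Lemma~\ref{lem:key} are those of Ifrim \& Tataru \cite{IT}. The rescaling is the
one used in \cite{PHJ}, following \cite{Se,HJ}. For $\gamma>1+\frac2d$ we let
the top-order norm of the rescaled enthalpy grow, and recover its lower-order
norms by integration in time; this is the Eulerian counterpart of the way
Shkoller \& Sideris \cite{SS} avoid anti-damping.

\section{Notation, Hardy's inequality, and weighted embeddings}
\label{sec:weights}

\subsection{Notation}
We write $f,_i=\p f/\p z_i$ and sum over repeated coordinate indices. The tensor
of all $j$th partial derivatives of $f$ is $\nabla^jf$. A dot denotes full
contraction, and $S*T$ denotes any bilinear expression in $S$ and $T$ with
constant coefficients. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$
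if also $g\lesssim f$. Constants may depend on $d$, $\gamma$, the affine motion
$A$, and the indices of the norms involved, but never on time. We set
$q=\lfloor d/2\rfloor+1$.

\subsection{Inequalities with weights}
Let $\cO\subset\rr^d$ be nonempty, bounded, and open. Let
$r\in C^1(\overline\cO)$ be positive in $\cO$ and zero on $\p\cO$, and suppose
that for some $M\ge1$,
\begin{equation}\label{geom}
|z|+r+|\nabla r|\le M,\qquad 2r-z\cdot\nabla r\ge1/M
\qquad\text{on }\overline\cO .
\end{equation}
In this section, constants depend on $(\cO,r)$ only through $M$.

Condition \eqref{geom} has two geometric consequences. First, for $z\in\cO$,
\begin{equation}\label{ball}
\cB_z:=\{z':|z'-z|\le r(z)/2M\}\subset\cO,\qquad
r\approx r(z)\ \text{ on }\cB_z .
\end{equation}
Second, $\frac{d}{d\lambda}\bigl(\lambda^{-2}r(\lambda z)\bigr)\le-1/(M\lambda^3)$
as long as $\lambda z\in\cO$. Integrating down from $\lambda=1$, we see that the
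segment from $z$ to the origin never meets $\p\cO$, and that
\begin{equation}\label{star}
r(\lambda z)\ge\lambda^2r(z)+\frac{1-\lambda^2}{2M}\gtrsim r(z)+1-\lambda,
\qquad 0\le\lambda\le1 .
\end{equation}
By continuity, \eqref{star} holds for all $z\in\overline\cO$. Thus each ray from
the origin meets $\p\cO$ exactly once, and it does so transversally, since
$z\cdot\nabla r\le-1/M$ there.

For an integer $n\ge0$ and a real number $m>-1$, let
\[
\|f\|_{n,m}^2=\sum_{j=0}^n\int_\cO r^m|\nabla^jf|^2\,dz .
\]
In the next two lemmas, $\cO$, $r$, and $f$ are smooth up to the boundary.

\begin{lemma}[Hardy's inequality]\label{lem:hardy}
If $0\le i\le n$ and $m-2i>-1$, then $\|f\|_{n-i,m-2i}\lesssim\|f\|_{n,m}$.
\end{lemma}

\begin{proof}
Let $m>-1$. The divergence of $z\,r^{m+1}f^2$ has integral zero, so
\eqref{geom} gives
\[
\frac{m+1}{M}\int_\cO r^mf^2
\le(2m+2+d)\int_\cO r^{m+1}f^2+2M\int_\cO r^{m+1}|f|\,|\nabla f|
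\lesssim\|f\|_{0,m}\|f\|_{1,m+2}.
\]
Hence $\|f\|_{0,m}\lesssim\|f\|_{1,m+2}$. Apply this to the derivatives of $f$
and iterate.
\end{proof}

\begin{lemma}[Pointwise bounds]\label{lem:sup}
Let $m>d+1$, and let $s$ be a non-integer with $0<s\le n-\frac{m+d}2$. Then
\[
|\nabla^jf|\lesssim r^{\min\{s-j,\,0\}}\|f\|_{n,m}
\quad\text{for }0\le j\le n-q,
\qquad\text{and}\qquad \|f\|_{C^s(\overline\cO)}\lesssim\|f\|_{n,m}.
\]
\end{lemma}

\begin{proof}
Since $r\le M$, we may increase $m$ until $s=n-\frac{m+d}2$. Note that
$n-q>s$ and $m-2q>-1$. Normalize $\|f\|_{n,m}=1$. The scaled Sobolev inequality
on $\cB_z$, followed by Lemma~\ref{lem:hardy}, gives
\[
|\nabla^{n-q}f(z)|^2
\lesssim\sum_{i=0}^q r(z)^{2q-2i-d}\int_{\cB_z}|\nabla^{n-i}f|^2
\lesssim r(z)^{2q-d-m}\sum_{i=0}^q\|f\|_{n-i,m-2i}^2
\lesssim r(z)^{2(s-n+q)} .
\]
This is the case $j=n-q$. Sobolev's inequality on $\cB_0$, where $r\gtrsim1$,
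shows that $|\nabla^jf(0)|\lesssim1$ for $j\le n-q$. If the bound holds for
$j+1$, then by \eqref{star} and integration along the segment from $0$ to $z$,
\[
|\nabla^jf(z)|\lesssim1+\int_0^1\bigl(r(z)+1-\lambda\bigr)^{\min\{s-j-1,\,0\}}
d\lambda\lesssim r(z)^{\min\{s-j,\,0\}} .
\]

For the H\"older bound, let $j=\lfloor s\rfloor$ and $\ell=|z-z'|$. We may
assume that $\lambda=1-4M^2\ell$ is positive. Then $\lambda z'\in\cB_{\lambda z}$
and $r(\lambda z)\gtrsim\ell$ by \eqref{star}. Integrating
$|\nabla^{j+1}f|\lesssim r^{s-j-1}$ along the broken line through
$z,\lambda z,\lambda z',z'$ gives
$|\nabla^jf(z)-\nabla^jf(z')|\lesssim\ell^{s-j}$.
\end{proof}

\section{Global existence for the compressible Euler equations}
\label{sec:global}

\subsection{Eulerian formulation in expanding coordinates}
We set
\[
\tau=\log(1+t),\quad z=\frac{x}{1+t},\quad \sigma=e^{-\beta\tau/2},\qquad
h=\sigma^2\,r(\tau,z),\quad u=z+v(\tau,z),
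\]
and $\cO(\tau)=\Omega(t)/(1+t)$. From now on $\nabla=\nabla_z$ and
$D=\p_\tau+v\cdot\nabla$. Since $\p_t+u\cdot\nabla_x=e^{-\tau}D$, the Euler
equations become
\begin{equation}\label{rescaled}
Dr+\kappa r\dv v=0,\qquad Dv+v+\sigma^2\nabla r=0\qquad\text{in }\cO(\tau).
\end{equation}
On $\p\cO(\tau)$ we have $r=0$, and this boundary moves with the velocity $v$.

If $J$ is the Jacobian of the flow of $v$, then $\p_\tau J=J\dv v$, and
$rJ^\kappa$ is constant along particle paths. Changing variables by this flow,
we obtain, for smooth solutions and $m>-1$,
\begin{equation}\label{transport}
\frac{d}{d\tau}\int_{\cO(\tau)}r^mf
=\int_{\cO(\tau)}r^m\bigl(Df+(1-\kappa m)f\dv v\bigr).
\end{equation}

\subsection{Perturbations of affine solutions}
In these variables the affine solution is
\[
\bar r=\tfrac\mu2\bigl(1-|P^{-1}z|^2\bigr),\qquad \bar v=Lz,
\qquad\text{where }\mu=(\det P)^{-\kappa}.
\]
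By Lemma~\ref{lem:affine} and the definition of $\nu$,
\begin{equation}\label{background}
\mu\approx1,\qquad |\nabla^2\bar r|\lesssim1,\qquad \nabla^3\bar r=0,\qquad
|L|+\sigma\lesssim e^{-\nu\tau}.
\end{equation}
The perturbations $R=r-\bar r$ and $V=v-\bar v$ are defined on $\cO(\tau)$, and
satisfy
\begin{subequations}\label{pert}
\begin{align}
\p_\tau R+Lz\cdot\nabla R+\kappa R\tr L+V\cdot\nabla r+\kappa r\dv V&=0,\\
DV+V+LV+\sigma^2\nabla R&=0 .
\end{align}
\end{subequations}
Let $\cL_jV$ be the sum of those terms of
$\nabla^j(V\cdot\nabla r+\kappa r\dv V)$ in which $r$ carries at most one
derivative:
\begin{equation}\label{Lj}
(\cL_jV)_{l_1\cdots l_j}=r,_i\,V^i,_{l_1\cdots l_j}
+\kappa r\,(\dv V),_{l_1\cdots l_j}
+\kappa\sum_{a=1}^j r,_{l_a}(\dv V),_{l_1\cdots\widehat{l_a}\cdots l_j},
\end{equation}
where the hat marks an omitted index. We apply $\nabla^j$ to \eqref{pert}, and
write $r=\bar r+R$ in every term where $r$ carries two or more derivatives. The
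result is
\begin{subequations}\label{diff}
\begin{align}
D\nabla^jR+\cL_jV&=F_j,\\
D\nabla^jV+\nabla^jV+\sigma^2\nabla^j\nabla R&=G_j,
\end{align}
\end{subequations}
where $F_0=V\cdot\nabla R-\kappa R\tr L$ and
\begin{align*}
F_j&=L*\nabla^jR+\nabla^2\bar r*\nabla^{j-1}V
+\sum_{a=2}^j\nabla^aR*\nabla^{j+1-a}V &&(j\ge1),\\
G_j&=L*\nabla^jV+\sum_{a=1}^j\nabla^aV*\nabla^{j+1-a}V &&(j\ge0).
\end{align*}

\subsection{An identity for the energy estimates}
The one-dimensional case is a useful guide. With $m=j+\alpha$, formula
\eqref{Lj} reduces there to $\cL_jV=\kappa\,r^{1-m}\p_z(r^m\p_z^jV)$, so one
integration by parts with the weight $r^m$ cancels the top-order terms of
\eqref{diff}. For $d\ge2$, the first and last terms of \eqref{Lj} are no longer
proportional. They differ by a tangential derivative of $\nabla^{j-1}V$, which
the weighted energy does not control. The remedy is to change the inner product.

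For tensors $T=(T^i_{l_1\cdots l_j})$, let
$(\tr T)_{l_2\cdots l_j}=T^i_{il_2\cdots l_j}$, and define
\[
\langle T,T'\rangle_j=T\cdot T'+\kappa j\,\tr T\cdot\tr T',\qquad
|T|_j^2=\langle T,T\rangle_j .
\]
Terms with the factor $j$ are omitted when $j=0$. This inner product has
constant coefficients, $|T|_j\approx|T|$, and
$\tr\nabla^jV=\nabla^{j-1}\dv V$.

\begin{lemma}\label{lem:key}
Let $\cO$ and $r$ be smooth and satisfy \eqref{geom}. Let $j\ge0$ and
$m=j+\alpha$. For every function $R$ and vector field $V$ that are smooth on
$\overline\cO$,
\[
\int_\cO r^m\langle\nabla^j\nabla R,\nabla^jV\rangle_j
+m\,r^{m-1}\,\nabla^jR\cdot\cL_jV\;dz=0 .
\]
\end{lemma}

\begin{proof}
Consider the vector field
\[
W^i=\nabla^jR\cdot\nabla^jV^i+\kappa j\,\nabla^{j-1}R,_i\cdot\nabla^{j-1}\dv V .
\]
By the product rule, and by \eqref{Lj} and the symmetry of $\nabla^jR$,
\begin{align*}
\dv W&=\langle\nabla^j\nabla R,\nabla^jV\rangle_j
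+(1+\kappa j)\,\nabla^jR\cdot\nabla^j\dv V,\\
\nabla r\cdot W&=\nabla^jR\cdot\cL_jV-\kappa r\,\nabla^jR\cdot\nabla^j\dv V .
\end{align*}
Because $\kappa m=1+\kappa j$, the last terms of these two lines cancel in
$\dv(r^mW)=r^m\dv W+mr^{m-1}\nabla r\cdot W$. So the integrand in the lemma
equals $\dv(r^mW)$. It is integrable because $m>0$, and $r^mW$ vanishes on
$\p\cO$.
\end{proof}

\subsection{The norm}
\begin{definition}
Let $k$ be the least integer greater than $d+2+\alpha$. For $n\ge0$ we use the
domain $\cO(\tau)$ and the weight $r(\tau,\cdot)$ to define
\[
X_n=\|V\|_{n,\,n+\alpha},\qquad Y_n=\|R\|_{n,\,n+\alpha-1},\qquad
N_n=X_n+\sigma Y_n ,
\]
and the energy
\[
E_n=\sum_{j=0}^n\int_{\cO(\tau)}r^{j+\alpha}|\nabla^jV|_j^2
+(j+\alpha)\,\sigma^2r^{j+\alpha-1}|\nabla^jR|^2\,dz .
\]
\end{definition}

For smooth solutions satisfying \eqref{geom}, Lemma~\ref{lem:hardy} gives
$\|f\|_{j,m}\lesssim\|f\|_{j+1,m+2}\lesssim\|f\|_{j+1,m+1}$ whenever $m>-1$.
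Consequently,
\begin{equation}\label{equiv}
X_j\lesssim X_n\ \text{ and }\ Y_j\lesssim Y_n\ \text{ for }j\le n,\qquad
E_n\approx N_n^2 .
\end{equation}
At time zero, $z=x$, the weight is $h_0$, and
$(R,V)=(h_0-\bar h,\,u_0-\bar u)$.

\subsection{Statement and proof of the stability theorem}

\begin{theorem}[Stability of affine motion]\label{thm:stab}
Let $d\ge1$ and $\gamma>1$, and let $A$ satisfy \eqref{ode} and \eqref{growth}.
There are constants $\epsilon_0,C>0$ with the following property. Suppose that
$\Omega_0$ is nonempty, bounded, and open, that $h_0\in C^1(\overline\Omega_0)$
is positive in $\Omega_0$ and zero on $\p\Omega_0$, and that
\[
\epsilon:=\|R(0)\|_{C^1(\overline\Omega_0)}+N_k(0)<\epsilon_0 .
\]
Then \eqref{euler} has a global classical solution, unique in the class of
Theorem~{\rm A(b)}, and the following hold for all $t\ge0$.
\begin{itemize}
\item[\rm(i)] $N_k\le C\epsilon e^{-\nu\tau}$ and $\|R\|_{C^1}\le C\epsilon$.
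Moreover, on $\Omega(t)$,
\[
|u-\bar u|+(1+t)\,|\nabla_x(u-\bar u)|\le C\epsilon\,(1+t)^{-\nu}.
\]
\item[\rm(ii)] $\Gamma(t)=\{(1+\phi(t,\omega))A(t)\omega:|\omega|=1\}$, with
$\|\phi(t,\cdot)\|_{C^1}\le C\epsilon$.
\item[\rm(iii)] If $n\ge k$ and $N_n(0)<\infty$, then
$N_n\le C_ne^{-\nu\tau}$, and $\Gamma(t)$ is of class $C^s$ for every
non-integer $s$ with $1<s\le\frac12(n+1-d-\alpha)$. If $n>k$, then also
$Y_{n-1}\le C_n$. Here $C_n$ depends on the data only through a bound for
$N_n(0)$. Smooth data give a smooth solution.
\end{itemize}
\end{theorem}

\begin{proof}
We treat smooth data in Steps 1--5, and general data in Step 6.

\step{Step 1. The bootstrap assumption.}
There are $\theta\in(0,1]$ and $M\ge1$, independent of $\tau$, such that
$\|R\|_{C^1}\le\theta$ implies \eqref{geom}. Indeed, $r>0$ forces
$\bar r>-\theta$ on $\cO$. This bounds $|z|$, and with it $r$ and $\nabla r$.
Also $2\bar r-z\cdot\nabla\bar r=\mu$, so
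$2r-z\cdot\nabla r\ge\mu-C\theta\gtrsim1$ for small $\theta$.

In particular, \eqref{pv} holds if $\epsilon_0\le\theta$. Theorem A provides a
smooth solution on a maximal interval $0\le\tau<\tau^*$. We work on an interval
$[0,\tau_1]\subset[0,\tau^*)$ on which
\begin{equation}\label{boot}
\|R\|_{C^1}\le\theta\qquad\text{and}\qquad N_k\le e^{-\nu\tau}.
\end{equation}
For $n\ge k$, we apply Lemma~\ref{lem:sup} to $V$ with
$s=\frac12(k-d-\alpha)\in(1,\frac32]$, and to $R$ with $s=\frac32$. This gives
\begin{equation}\label{pointwise}
|V|+r^{a-1}|\nabla^aV|\lesssim X_n\quad(1\le a\le n-q),\qquad
r^{a-\frac32}|\nabla^aR|\lesssim Y_n\quad(2\le a\le n-q).
\end{equation}
Since $k\ge d+3$, the value $a=2$ is always allowed.

\step{Step 2. The remainder terms.}
Let $n\ge k$, $n'=\max\{k,n-1\}$, and $0\le j\le n$. We claim that
\begin{equation}\label{rem}
\begin{aligned}
\|G_j\|_{0,\,j+\alpha}&\lesssim(e^{-\nu\tau}+X_{n'})X_n,\\
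\|F_j\|_{0,\,j+\alpha-1}&\lesssim(e^{-\nu\tau}+X_{n'})Y_n+(1+Y_{n'})X_n .
\end{aligned}
\end{equation}
The terms containing $L$ or $\nabla^2\bar r$ are bounded directly by
\eqref{background} and \eqref{equiv}. The term $V\cdot\nabla R$ of $F_0$
contributes at most $\|V\|_{0,\alpha-1}\lesssim X_1$, by \eqref{boot} and
Lemma~\ref{lem:hardy}.

Every other term is a product of a derivative of order $a$ and one of order
$b$, with $1\le a\le b$ and $a+b=j+1$, in which $R$ is differentiated at least
twice if it appears. We estimate the factor of order $a$ pointwise. This is
possible because
\[
a\le\lceil n/2\rceil\le n'-q ,
\]
which follows from $n\ge d+3$ if $n=k$, and from $n\ge d+4$ if $n>k$. For the
factor of order $b$, we use Lemma~\ref{lem:hardy} with $i=a-1$. Since
$2i\le j-1$, it gives
\[
\|r^{1-a}\nabla^bV\|_{0,\,j+\alpha}\lesssim X_j,\qquad
\|r^{1-a}\nabla^bR\|_{0,\,j+\alpha-1}\lesssim Y_j .
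\]
Combining these with \eqref{pointwise} at level $n'$, we find
\begin{alignat*}{2}
\|\nabla^aV*\nabla^bV\|_{0,\,j+\alpha}
&\lesssim X_{n'}\|r^{1-a}\nabla^bV\|_{0,\,j+\alpha}&&\lesssim X_{n'}X_n,\\
\|\nabla^aV*\nabla^bR\|_{0,\,j+\alpha-1}
&\lesssim X_{n'}\|r^{1-a}\nabla^bR\|_{0,\,j+\alpha-1}&&\lesssim X_{n'}Y_n,\\
\|\nabla^aR*\nabla^bV\|_{0,\,j+\alpha-1}
&\lesssim Y_{n'}\|r^{1-a}\nabla^bV\|_{0,\,j+\alpha}&&\lesssim Y_{n'}X_n ,
\end{alignat*}
where $a\ge2$ in the last line. This proves \eqref{rem}.

\step{Step 3. The energy inequality.}
We differentiate $E_n$ using \eqref{transport} and \eqref{diff}. With
$m=j+\alpha$ in each summand,
\begin{align*}
\frac12\frac{dE_n}{d\tau}={}
&-\sum_{j=0}^n\int_\cO\Bigl(r^m|\nabla^jV|_j^2
+\frac\beta2\,m\sigma^2r^{m-1}|\nabla^jR|^2\Bigr)\\
&-\sigma^2\sum_{j=0}^n\int_\cO\Bigl(r^m\langle\nabla^j\nabla R,\nabla^jV\rangle_j
+m\,r^{m-1}\nabla^jR\cdot\cL_jV\Bigr)\\
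&+\sum_{j=0}^n\int_\cO\Bigl(r^m\langle G_j,\nabla^jV\rangle_j
+m\sigma^2r^{m-1}F_j\cdot\nabla^jR\Bigr)
+O\bigl(\|\dv v\|_{L^\infty}E_n\bigr).
\end{align*}
The first line on the right is at most $-\nu E_n$. The second line vanishes by
Lemma~\ref{lem:key}. By \eqref{rem} and the bound
$|\dv v|\lesssim e^{-\nu\tau}+X_{n'}$, the third line is at most a constant
times
\[
(e^{-\nu\tau}+X_{n'})E_n+(\sigma+\sigma Y_{n'})\,X_n\,\sigma Y_n .
\]
Each $Y$ here is accompanied by a factor $\sigma$, and
$\sigma\le e^{-\nu\tau}$. We conclude that, for every $n\ge k$,
\begin{equation}\label{energy}
\frac{dE_n}{d\tau}+2\nu E_n\lesssim(e^{-\nu\tau}+N_{n'})\,E_n .
\end{equation}

\step{Step 4. Closing the bootstrap.}
For $n=k$, \eqref{boot}, \eqref{energy}, and Gronwall's inequality give
$N_k\le C\epsilon e^{-\nu\tau}$. Next, (\ref{diff}a) with $j=0,1$, together with
\eqref{background}, \eqref{boot}, and \eqref{pointwise}, gives
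\begin{align*}
|DR|+|D\nabla R|
&\lesssim e^{-\nu\tau}\bigl(|R|+|\nabla R|\bigr)+|V|+|\nabla V|+r|\nabla^2V|\\
&\lesssim e^{-\nu\tau}\bigl(|R|+|\nabla R|+\epsilon\bigr).
\end{align*}
Integrating along particle paths, we obtain $\|R\|_{C^1}\le C\epsilon$. The
constants do not depend on $\tau_1$, so for small $\epsilon_0$ these two bounds
strictly improve \eqref{boot}. By continuity they hold on all of $[0,\tau^*)$.
Since $u-\bar u=V$ and $(1+t)\nabla_x=\nabla$, the rest of (i) follows from
\eqref{pointwise}.

\step{Step 5. Higher norms and global existence.}
For $n>k$ we have $n'=n-1$, so \eqref{energy} is linear in $E_n$. Induction on
$n$ and Gronwall's inequality give $N_n\le C_ne^{-\nu\tau}$, with no further
smallness assumption.

To bound $Y_{n-1}$ for $n>k$, let
$Z=\sum_{j<n}\|\nabla^jR\|_{0,j+\alpha-1}^2\approx Y_{n-1}^2$. For $j<n$,
Lemma~\ref{lem:hardy} gives $\|\cL_jV\|_{0,j+\alpha-1}\lesssim X_n$, and
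\eqref{rem} at level $n-1$ gives
$\|F_j\|_{0,j+\alpha-1}\le C_ne^{-\nu\tau}(1+Y_{n-1})$. By \eqref{transport} and
(\ref{diff}a), $dZ/d\tau\le C_ne^{-\nu\tau}(1+Z)$. Hence $Y_{n-1}\le C_n$, after
enlarging $C_n$.

Suppose that $\tau^*<\infty$. All the norms $X_n$ and $Y_n$ are bounded on
$[0,\tau^*)$. By Lemma~\ref{lem:sup}, so are all space derivatives of $(r,v)$,
and by \eqref{rescaled}, so are all space-time derivatives. The boundary
$\p\cO(\tau)$ is a radial graph on which $r=0$ and $z\cdot\nabla r\le-1/M$, so
all derivatives of its graph function are bounded too. The solution therefore
extends smoothly to $\tau=\tau^*$, where \eqref{geom} and \eqref{star} still
hold. Theorem~A(a) continues it beyond $\tau^*$. The two pieces join smoothly,
because the equations determine all time derivatives at $\tau^*$. This
contradicts maximality, so $\tau^*=\infty$.

\step{Step 6. Data of finite regularity.}
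For small $\delta>0$, the set $K=\{h_0\ge\delta/2\}$ is compact in $\Omega_0$.
Mollify $(h_0,u_0)$ near $K$, at a scale so fine that the change is at most
$\delta/4$ in $C^1(K)$, and also in $H^n(K)$ for each $n$ with
$k\le n\le1/\delta$ and $N_n(0)<\infty$. Subtract $\delta$ from the mollified
enthalpy to obtain $h_0^\delta$, and let $\Omega_0^\delta$ be the part of $K$
where $h_0^\delta>0$. We have $h_0^\delta<0$ on $\p K$, so $h_0^\delta$ vanishes
on $\p\Omega_0^\delta$, and this boundary is smooth by Step 1. The weights have
only decreased, since $h_0^\delta\le h_0$. Hence, as $\delta\to0$,
\[
\limsup\epsilon^\delta\le\epsilon,\qquad
\limsup N_n^\delta(0)\le N_n(0)\quad(n\ge k).
\]

Steps 1--5 now provide global smooth solutions $(r^\delta,v^\delta)$, with
bounds that are uniform in $\delta$. By \eqref{geom}, \eqref{rescaled}, and
\eqref{pointwise}, the functions $r^\delta$, extended by zero, are uniformly
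Lipschitz in $(\tau,z)$. A subsequence converges locally uniformly to a function
$r$, and we set $\cO(\tau)=\{r(\tau,\cdot)>0\}$. On compact subsets of
$\{r>0\}$, the pairs $(r^\delta,v^\delta)$ are bounded in $C^2$ with respect to
$(\tau,z)$, by \eqref{pointwise} and \eqref{rescaled}. A further subsequence
therefore converges there in $C^1$.

The limit $(r,v)$ solves \eqref{rescaled} in $\{r>0\}$ and attains the data. It
inherits \eqref{geom}, \eqref{star}, the H\"older bounds of
Lemma~\ref{lem:sup}, and all the bounds of Steps 4 and 5, the integral ones by
weak lower semicontinuity. In particular, $r(\tau)\in C^{3/2}$, and
$v(\tau)\in C^s$ for some $s>1$, up to the boundary and locally uniformly in
$\tau$. Comparing the values at $z$ and at the interior point $\lambda z$, we
see that $r$, $v$, $\nabla r$, and $\nabla v$ are jointly continuous in
$(\tau,z)$ up to the boundary. By \eqref{rescaled}, so are $\p_\tau r$ and
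$\p_\tau v$. On the boundary, $\nabla r\ne0$ and $Dr=0$, which is
(\ref{euler}d). The limit is thus a global classical solution, and it is unique
by Theorem~A(b).

\step{Step 7. The vacuum boundary.}
Each ray from the origin meets $\p\cO(\tau)$ once, transversally. Thus
$\p\cO(\tau)=\{(1+\phi)P\omega:|\omega|=1\}$ with $\phi>-1$, and the equation
$r=0$ takes the form
\[
\tfrac\mu2\,\phi\,(2+\phi)=R\bigl(\tau,(1+\phi)P\omega\bigr).
\]
This equation and its derivative in $\omega$ give
$\|\phi\|_{C^1}\lesssim\|R\|_{C^1}\lesssim\epsilon$. Since $A=(1+t)P$, we have
proved (ii). Finally, if $N_n(0)<\infty$, then the bound on $Y_n$ and
Lemma~\ref{lem:sup} show that $r(\tau)\in C^s$ for the exponents $s$ in (iii).
By the implicit function theorem, $\phi(t,\cdot)\in C^s$.
\end{proof}

Theorem~\ref{thm:main} follows at once.

\begin{remark}[Comparison with \cite{SS}]
The theorems of \cite{SS} are stated for perturbations of the velocity, so that
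$R(0)=0$. The norms used there contain
$\|\operatorname{dist}(\cdot,\p\Omega_0)^{(j+\alpha)/2}\nabla^jV(0)\|_{L^2}$ for
all $j$ up to some integer $n$. This integer satisfies $n>3+\alpha$ when $d=1$,
and $n>6+\alpha$ when $d=2,3$. In every case $n\ge k$, so those data satisfy the
hypothesis of Theorem~\ref{thm:stab}. The decay rate in (i) is the one obtained
in \cite{SS}. For $d=3$ and $n>6+\alpha$, part (iii) gives the $C^2$ boundary
found there. For $d=3$, $\gamma=2$, and $n=8$, Lemma~\ref{lem:hardy} gives
$\|R\|_{H^4}\lesssim Y_8$, so the nondegenerate level set $\{r=0\}$ is of class
$H^{7/2}$, again as in \cite{SS}. The norms of \cite{SS} also measure additional
tangential derivatives and the curl. We neither assume nor estimate these
quantities.
\end{remark}

\end{document}
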